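\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\TES}{\mathbf{TES}}

\title{A Short Proof of the Tight Bound for\\ Incentivizing Exploration by Heterogeneous Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Kempe and Qiang studied a principal who pays myopic agents to explore a
multi-armed bandit, while observing only a signal of how much each agent values
money. They proved that the best worst-case ratio between her Lagrangian reward
and the unconstrained optimum is $1-p^*\gamma$, where $\gamma$ is the discount
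factor and $p^*$ is the value of a convex program.

We give a short, self-contained proof of this theorem. The guarantee follows
from one-step Bellman inequalities, with no coupling of policies and no index
theory. This includes the comparison of two discount factors that the original
proof imports from Frazier et al. Tightness follows from a single Lagrange
multiplier, which sets the reward of the safe arm in a ``Diamonds in the Rough''
instance. Concave utilities for money are handled directly. The proof also shows
how to remove the semi-regularity assumption, which Han et al.\ left open.
\end{abstract}

\section{Introduction}

A platform that learns from its users depends on them to try options about which
little is known. The benefit of such a trial goes to later users, so the current
user will not undertake it unless he is compensated. \citet{FKKK} modeled this
conflict by a Bayesian multi-armed bandit (MAB) whose arms are pulled by a
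sequence of myopic agents. A principal may attach payments to the arms. She cares
about the total expected time-discounted reward $R$ and payment $C$, combined
into the \emph{Lagrangian objective} $R-\lambda C$. Her benchmark is
$\opt_\gamma$, the reward she could obtain by pulling the arms herself.

\citet{HKQ} extended the model to agents who value money differently. Each agent
has a random concave utility function for money, and a signaling scheme gives the
principal partial information about it. Their main theorem says that the prior
and the signaling scheme affect the worst case through just one number $p^*$,
the probability with which the principal should let an agent act myopically.

The proof in \cite{HKQ} has four parts. First, a \emph{time-expanded} policy,
which mixes paid pulls with myopic ones, is coupled with a delayed run of the
optimal policy for a smaller discount factor $\eta$. Second, a theorem of
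\cite{FKKK} is invoked to compare $\opt_\eta$ with $\opt_\gamma$. Third,
tightness is obtained by showing, through infinite-dimensional
Karush--Kuhn--Tucker conditions, that two convex programs share an optimal
solution. Fourth, concave utilities are reduced to linear ones. The purpose of
this article is to replace all four parts by a few elementary inequalities.

\subsection*{Our Results}

We reprove the following theorem, whose terms are defined in
Section~\ref{sec:prelim}.

\begin{theorem}[Theorem 1 of \cite{HKQ}]\label{thm:main}
Fix $\gamma,\lambda\in(0,1)$, a prior over money utility functions, and a
signaling scheme with semi-regular posteriors. One can efficiently compute a
number $p^*$ and a time-expanded policy $\TES$ that achieves
\[
R-\lambda C\;\ge\;(1-p^*\gamma)\cdot\opt_\gamma
\]
on every MAB instance. This is tight: for each $\alpha>1-p^*\gamma$, there is an
instance on which every policy has $R-\lambda C<\alpha\cdot\opt_\gamma$.
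\end{theorem}

Section~\ref{sec:lower} proves the guarantee. Its only tool is that a
nonnegative function satisfying the Bellman inequalities dominates the optimal
value. The main step averages $\opt_\eta$ over a random subset of the arms, and
checks in one line that a multiple of this average satisfies the Bellman
inequalities for the discount factor $\gamma$. Then $\opt_\eta$ serves as a
potential function for the principal's policy. In particular, the policy can act
on the true state of the arms, and no delayed copy has to be maintained.

Section~\ref{sec:upper} proves tightness. We never solve for the best policy on
the hard instance, so there is no second convex program, and no differentiability
is needed. Instead, one multiplier bounds the principal's gain in each round.
Concave utilities cost one additional event of small probability.

Semi-regularity enters the bounds only through the existence of this multiplier.
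In Section~\ref{sec:ironing}, we deduce that time-expanded policies remain
optimal in the worst case without it, answering a question from the conclusion
of \cite{HKQ}.

Efficiency has the same meaning here as in \cite{HKQ}. The principal solves one
convex program, the same as in \cite{HKQ}, which does not depend on the MAB
instance. In each round, she then needs an optimal arm for the discount factor
$\eta$. By the theorem of \citet{GJ}, an arm of largest Gittins index is optimal,
and each index is computed from one arm alone. That theorem plays no role in the
proofs of the two bounds.

\subsection*{Related Work}

Time expansion, the cancellation of payments against myopic rewards, and the
Diamonds-in-the-Rough instances are due to \citet{FKKK}. So is the statement of
Lemma~\ref{lem:discount} below, which is their Theorem~1.2. The convex program,
semi-regularity, and the idea of scaling up rewards to make concave utilities
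nearly linear are due to \citet{HKQ}.

We know of two earlier routes to the guarantee for identical
agents.\footnote{The details of these two arguments are reported from memory.}
\citet{FKKK} compare discount factors by randomly censoring a policy, so that
some arms are really pulled and the others are only simulated. The random subset
in our proof should be regarded as their idea. Our contribution there is to apply
it to value functions, so that no censored policy has to be constructed or
analyzed. Kleinberg's tutorial \cite{Kleinberg} instead compares each arm with a
slowed-down copy, relying on Gittins indices and the deferred values of
\citet{Weber}. Our argument needs neither the index theorem nor deferred values.

The dynamic programming facts we use are standard \cite{Puterman}, and it is
folklore that free information does not hurt a single decision maker
(Lemma~\ref{lem:basic}(a)). Section~\ref{sec:ironing} uses ironing in the manner
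of \citet{Myerson}. Other work on incentivized exploration concerns different
models, with regret as the objective \cite{WH}, or with information in place of
money as the incentive \cite{MSS,CCS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multi-armed Bandits}

An MAB instance consists of $N$ independent Markov chains, the arms, with a
publicly known joint state $\St=(S_1,\dots,S_N)$. In each round $t=0,1,\dots$,
one arm is pulled; it yields a reward and makes one transition. Let $m_i(\St)$ be
the expected reward of arm $i$. It depends only on $S_i$, is
nonnegative,\footnote{This is implicit in \cite{HKQ}, and necessary for a
multiplicative guarantee: consider one arm of constant reward $-1$.} and forms a
martingale as the arm is pulled.

For a function $f\ge0$ of the state, let $(P_if)(\St)$ be the expectation of $f$
after arm $i$ is pulled in state $\St$. Thus $P_if=f$ whenever $f$ does not
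depend on $S_i$. Independence and the martingale property give
\begin{equation}\label{eq:model}
P_iP_j=P_jP_i\qquad\text{and}\qquad P_jm_i=m_i\qquad\text{for all arms } i,j.
\end{equation}

For $\delta\in[0,1)$ and a set $A$ of arms, let $\opt^A_\delta$ be the optimal
expected $\delta$-discounted reward from pulling only arms in $A$, viewed as a
function of the starting state. It depends only on the states of the arms in $A$,
and it is nondecreasing in $A$. We set $\opt_\delta^\emptyset=0$, and drop the
superscript when $A$ contains all arms. For $A\ne\emptyset$, we have the Bellman
equation
\begin{equation}\label{eq:bellman}
\opt_\delta^A=\max_{i\in A}\,\bigl(m_i+\delta P_i\opt^A_\delta\bigr),
\end{equation}
and for every function $f\ge 0$,
\begin{equation}\label{eq:verify}
f\ge m_i+\delta P_if\ \text{ for all } i\in A
\qquad\Longrightarrow\qquad f\ge\opt^A_\delta .
\end{equation}
Indeed, the $n$-round optima satisfy $V_0=0$ and
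$V_{n+1}=\max_{i\in A}(m_i+\delta P_iV_n)$, and they increase to
$\opt^A_\delta$. Monotone convergence gives \eqref{eq:bellman}, and induction on
$n$ gives \eqref{eq:verify}.

\subsection{Selfish Agents and Signals}

Each round has a new agent, with a nondecreasing concave \emph{money utility
function} $\mu:[0,\infty)\to[0,\infty)$ and a \emph{signal} $s$ from a countable
set $\Sigma$. The pairs $(\mu,s)$ are i.i.d.\ and independent of the arms; their
law is given by the prior and the signaling scheme. Let $\pi_s>0$ be the
probability of signal $s$.

A \emph{policy} observes the history and the signal, and announces payments
$c_1,\dots,c_N\ge0$, possibly at random. The agent pulls an arm maximizing
$m_i+\mu(c_i)$ and receives $c_i$. As in \cite{HKQ}, he breaks ties as the
principal wishes. An arm maximizing $m_i$ is called \emph{myopic}. The quantities
$R$ and $C$ are the expected sums of rewards and of payments, with round $t$
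weighted by $\gamma^t$.

Subtracting a constant from $\mu$ changes no decision, so we take $\mu(0)=0$. The
agent's \emph{conversion ratio} is $r=\lim_{c\to\infty}\mu(c)/c$; a linear agent
has $\mu(c)=rc$. Every chord of $\mu$ has slope at least $r$, so
\begin{equation}\label{eq:concave}
\mu(c)-rc\quad\text{is nonnegative and nondecreasing in } c.
\end{equation}
Let $F_s$ be the CDF of $r$ given $s$, and let
$F_s^{-1}(q)=\sup\{z\ge0: F_s(z)\le q\}$, with $\sup\emptyset=0$. For $z\ge0$ and
$q\in[0,1]$, this definition says that
\begin{equation}\label{eq:quantile}
F_s^{-1}(q)\ge z\quad\Longleftrightarrow\quad \Pr[r\ge z\mid s]\ge 1-q .
\end{equation}
Define $h_s(q)=(1-q)/F_s^{-1}(q)\in[0,\infty]$, with $h_s(1)=0$. Informally,
$h_s(q)$ is the expected payment, per unit of reward forgone, for diverting the
agent from the myopic arm with probability $1-q$.

\begin{definition}[\cite{HKQ}]
The posterior $F_s$ is \emph{semi-regular} if $h_s$ is convex.
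\end{definition}

\subsection{The Convex Program}

For a vector $\q\in[0,1]^\Sigma$ of probabilities of myopic play, write
\[
p(\q)=\sum_s\pi_sq_s,\qquad\qquad D(\q)=p(\q)-\lambda\sum_s\pi_sh_s(q_s).
\]
We call $\q$ \emph{feasible} if $D(\q)\ge0$. The program of \cite{HKQ} is
\begin{equation}\label{eq:program}
p^*=\min\{\,p(\q): \q\in[0,1]^\Sigma,\ D(\q)\ge0\,\}.
\end{equation}
Under semi-regularity, $D$ is concave, so the program is convex. Note that
$D\le D(\mathbf 1)=1$. The minimum is attained: by \eqref{eq:quantile},
$F_s^{-1}$ is upper semicontinuous, so each $h_s$ is lower semicontinuous, and
hence so is $\sum_s\pi_sh_s(q_s)$. The feasible set is therefore a nonempty
closed subset of the compact space $[0,1]^\Sigma$, on which $p(\cdot)$ is
continuous.

\section{Lower Bound: Bellman Inequalities}\label{sec:lower}

In this section, we fix a feasible $\q$, and set
\[
p=p(\q),\qquad a=1-p\gamma,\qquad \eta=\frac{(1-p)\gamma}{1-p\gamma}.
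\]
Then $0\le\eta\le\gamma$ and $a=(1-\gamma)/(1-\eta)$. We abbreviate
$U=\opt_\eta$ and $U^A=\opt^A_\eta$.

\begin{definition}\label{def:tes}
The time-expanded policy $\TES_\q$ acts as follows in each round. The
\emph{target} $i$ is an optimal arm for the discount factor $\eta$; that is,
$U=m_i+\eta P_iU$ in the current state. Let $j$ be a myopic arm, with $j=i$ if
possible, and let $\Delta=m_j-m_i$. Remaining ties are broken by a fixed rule. On
signal $s$, with probability $q_s$ the agent pulls $j$ and is not paid.
Otherwise, he pulls $i$ and is paid $\Delta/F_s^{-1}(q_s)$.
\end{definition}

The principal can bring this about. If $q_s=1$ or $j=i$, she offers nothing.
Otherwise, $z=F_s^{-1}(q_s)$ is finite, and it is positive because $\q$ is
feasible. Suppose that she offers $\Delta/z$ for arm $i$ and nothing for the
others. By \eqref{eq:concave}, every agent with $r\ge z$ accepts. By
\eqref{eq:quantile}, the offer is thus accepted with some probability
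$\beta\ge1-q_s$. She makes it with probability $(1-q_s)/\beta$.

\begin{lemma}\label{lem:tes}
On every MAB instance, $\TES_\q$ achieves $R-\lambda C\ge a\cdot\opt_\gamma$.
\end{lemma}

The proof uses two lemmas, both consequences of \eqref{eq:verify}. The first says
that a free pull does not hurt, and that an additional arm is worth at most the
reward from pulling it forever.

\begin{lemma}\label{lem:basic}
\textup{(a)} $P_jU\ge U$ for every arm $j$.\quad
\textup{(b)} $U^{A\cup\{i\}}\le U^A+\dfrac{m_i}{1-\eta}$ whenever $i\notin A$.
\end{lemma}

\begin{proof}
(a) Apply $P_j$ to $U\ge m_k+\eta P_kU$. By \eqref{eq:model}, we get
$P_jU\ge m_k+\eta P_k(P_jU)$ for every arm $k$. Now use \eqref{eq:verify}.

(b) Let $f$ be the right-hand side. For $k\in A$, we have
$f-\eta P_kf=(U^A-\eta P_kU^A)+m_i\ge m_k$. For arm $i$, we have
$f-\eta P_if=(1-\eta)U^A+m_i\ge m_i$. Again use \eqref{eq:verify}.
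\end{proof}

Iterating (b) gives $U\le\sum_km_k/(1-\eta)$. Hence $U$ is finite, and by
\eqref{eq:model}, its expectation in round $t$ is bounded uniformly in $t$ under
any policy.

\begin{lemma}\label{lem:discount}
$U\ge a^2\cdot\opt_\gamma$.
\end{lemma}

\begin{proof}
Let $A$ contain each arm independently with probability $a$, and let
$\Psi=\E_A[U^A]\le U$. By \eqref{eq:verify}, applied to $\Psi/a^2$, it suffices
to show that $\Psi-\gamma P_i\Psi\ge a^2m_i$ for every arm $i$.

Conditioning on $B=A\setminus\{i\}$ writes $\Psi$ as an average of functions
$\psi=aU^++(1-a)U^-$, where $U^+=U^{B\cup\{i\}}$ and $U^-=U^B$. Since
$P_iU^-=U^-$ and $(1-a)(1-\gamma)=a(\gamma-\eta)$,
\[
\psi-\gamma P_i\psi
\;=\;a\underbrace{\bigl(U^+-\eta P_iU^+\bigr)}_{\ge\, m_i}
\;-\;a(\gamma-\eta)\underbrace{P_i\bigl(U^+-U^-\bigr)}_{\le\, m_i/(1-\eta)}
\;\ge\; a\,\frac{1-\gamma}{1-\eta}\,m_i\;=\;a^2m_i .
\]
The first bound is \eqref{eq:bellman}, and the second is
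Lemma~\ref{lem:basic}(b) together with $P_im_i=m_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tes}]
Condition on the state $\St_t$ in round $t$, and let $i,j,\Delta$ be as in
Definition~\ref{def:tes}. The expected reward of the round, minus $\lambda$ times
its expected payment, is
\begin{equation}\label{eq:round}
m_i+p\Delta-\lambda\Delta\sum_s\pi_sh_s(q_s)\;=\;m_i+\Delta\cdot D(\q)\;\ge\;m_i .
\end{equation}
By Lemma~\ref{lem:basic}(a) and the choice of the target,
\begin{equation}\label{eq:drift}
\gamma\,\E[U(\St_{t+1})\mid\St_t]
\;=\;\gamma(1-p)P_iU+\gamma pP_jU
\;\ge\;a\eta P_iU+(1-a)U
\;=\;U-am_i ,
\end{equation}
where all functions are evaluated at $\St_t$. So round $t$ contributes at least
$\bigl(\gamma^t\,\E[U(\St_t)]-\gamma^{t+1}\,\E[U(\St_{t+1})]\bigr)/a$ to
$R-\lambda C$. The sum telescopes, and Lemma~\ref{lem:discount} gives
$R-\lambda C\ge U(\St_0)/a\ge a\cdot\opt_\gamma(\St_0)$.
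\end{proof}

Taking for $\q$ an optimal solution of \eqref{eq:program} gives $a=1-p^*\gamma$,
which is the guarantee in Theorem~\ref{thm:main}. The policy of \cite{HKQ}
differs from ours in choosing its target from a delayed state. Although the
theorem does not require it, Appendix~\ref{app:delay} shows that our analysis
covers that variant too.

\section{Upper Bound: Diamonds in the Rough}\label{sec:upper}

We first extract a Lagrange multiplier from \eqref{eq:program}, by the standard
argument for a single constraint.

\begin{lemma}\label{lem:multiplier}
For every $p_0<p^*$, there is a $\theta>0$ such that
$p(\q)-\theta D(\q)\ge p_0$ for all $\q\in[0,1]^\Sigma$.
\end{lemma}

\begin{proof}
Let $\theta$ be the infimum of $(p(\q')-p_0)/D(\q')$ over all $\q'$ with
$D(\q')>0$. As $D\le D(\mathbf 1)=1$, we have $0<p^*-p_0\le\theta<\infty$. The
claim is immediate unless $-\infty<D(\q)<0$. In that case, take any $\q'$ with
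$D(\q')>0$, and mix $\q$ and $\q'$ with weights proportional to $D(\q')$ and
$-D(\q)$. By concavity of $D$, the mixture is feasible, so its objective value
exceeds $p_0$. Rearranging,
\[
p(\q)-p_0\;\ge\;D(\q)\cdot\frac{p(\q')-p_0}{D(\q')} .
\]
Now let the last fraction tend to $\theta$.
\end{proof}

Fix $p_0<p^*$ and $\epsilon>0$. Take $\theta$ from Lemma~\ref{lem:multiplier},
and set $g=\theta\gamma/(1-\gamma)$.

\begin{definition}\label{def:diamond}
The Diamonds-in-the-Rough instance has one \emph{safe} arm of constant reward
$x=1+g+\epsilon$, and $M\ge x$ \emph{sealed} arms. Independently, each sealed arm
has constant reward $M$ (a \emph{diamond}) with probability $1/M$, and constant
reward $0$ otherwise. Its first pull \emph{opens} it and reveals which is the
case. Finally, all rewards are multiplied by a scale $K>0$.
\end{definition}

We measure rewards and payments in units of $K$. The only effect of the scale is
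then to replace $\mu$ by $\mu_K(c)=\mu(Kc)/K$, which has the same conversion
ratio and tends to $rc$ as $K\to\infty$. Let $\bar c=1/(\lambda(1-\gamma))$, and
call an agent \emph{exceptional} if $\mu_K(\bar c)-r\bar c>\epsilon$. We fix $K$
so large that this has probability at most $\epsilon$. (Linear agents are never
exceptional.)

\begin{theorem}\label{thm:upper}
On this instance, every policy has
$R-\lambda C\le(1-p_0\gamma+2\epsilon)/(1-\gamma)^2$.
\end{theorem}

\begin{proof}
We overestimate the objective as follows. A round in which no sealed arm is
opened is credited with $x$. When the first diamond is found, the principal
immediately receives $M/(1-\gamma)$, which bounds all rewards from that round
onward, and the process stops. Thus, opening an arm for a payment of $c$ has
expected credit $\frac1{1-\gamma}-\lambda c$. It suffices to bound the expected
credit of each round that is played by the positive number
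$(1-p_0\gamma+2\epsilon)/(1-\gamma)$.

Condition on the history and the principal's coins, so that her offers depend
only on the signal. Let $O$ be the event that the agent opens a sealed arm for a
payment $c$ with $rc\ge g$, and let $q_s=1-\Pr[O\mid s]$.

On $O$, we have $r>0$, so the agent's utility is strictly increasing in money. He
therefore takes the largest payment $c_s$ offered for a sealed arm. If $q_s<1$,
then $\Pr[r\ge g/c_s\mid s]\ge1-q_s$, so $c_s\ge g/F_s^{-1}(q_s)$ by
\eqref{eq:quantile}. The expected payment made on $O$ is thus at least
$g\sum_s\pi_sh_s(q_s)$.

Outside $O$, the expected credit can exceed $x$ only if the agent opens an arm
for a payment $c\le\bar c$ with $rc<g$. He prefers this to the safe arm, so
$\mu_K(c)\ge g+\epsilon>rc+\epsilon$, and by \eqref{eq:concave} he is
exceptional. Even then, the expected credit is at most $1/(1-\gamma)$.

Altogether, the expected credit of the round is at most
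\begin{align*}
x\,p(\q)+\frac{1-p(\q)}{1-\gamma}-\lambda g\sum_s\pi_sh_s(q_s)+\frac{\epsilon}{1-\gamma}
&\;\le\;\frac{1-\gamma p(\q)+2\epsilon}{1-\gamma}+g\,D(\q)\\
&\;=\;\frac{1-\gamma\bigl(p(\q)-\theta D(\q)\bigr)+2\epsilon}{1-\gamma},
\end{align*}
and Lemma~\ref{lem:multiplier} finishes the proof.
\end{proof}

A principal who pulls the arms herself can open them in turn, and keep the first
diamond forever. Hence
\[
\opt_\gamma\;\ge\;\sum_{t=0}^{M-1}\gamma^t\Bigl(1-\frac1M\Bigr)^t\cdot\frac1{1-\gamma}
\;\longrightarrow\;\frac1{(1-\gamma)^2}\qquad\text{as } M\to\infty .
\]
Given $\alpha>1-p^*\gamma$, choose $p_0$ and $\epsilon$ with
$1-p_0\gamma+2\epsilon<\alpha$, and then choose $M$ large. By
Theorem~\ref{thm:upper}, every policy has $R-\lambda C<\alpha\cdot\opt_\gamma$.
This completes the proof of Theorem~\ref{thm:main}.\footnote{The worst-case
instance of \cite{HKQ} is likewise a limit, with infinitely many arms and
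$M\to\infty$.}

\section{Removing Semi-Regularity}\label{sec:ironing}

For an arbitrary posterior, define the ironed cost
\[
\bar h_s(q)=\min\bigl\{\,w\,h_s(q')+(1-w)\,h_s(q'')\;:\;
w,q',q''\in[0,1],\ wq'+(1-w)q''=q\,\bigr\},
\]
with $0\cdot\infty=0$. The expression being minimized is lower semicontinuous on
the compact set $[0,1]^3$. So the minimum is attained, and $\bar h_s$ is lower
semicontinuous. By Carath\'eodory's theorem, two-point combinations suffice to
form the convex hull of a function of one real variable
\cite[Corollary~17.1.5]{Rockafellar}, so $\bar h_s$ is convex. Let $\bar p$ be
the value of \eqref{eq:program} with $\bar h_s$ in place of $h_s$; as before, it
is attained.

\begin{theorem}
For every prior and every signaling scheme with countably many signals, some
time-expanded policy achieves $R-\lambda C\ge(1-\bar p\gamma)\cdot\opt_\gamma$ on
all MAB instances, and no policy guarantees a larger ratio.
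\end{theorem}

\begin{proof}
Define $D$ using $\bar h_s$, and let $\q$ be optimal. On signal $s$, the
principal takes $w,q',q''$ attaining $\bar h_s(q_s)$. She makes the offer for
$q'$ with probability $w$, and the offer for $q''$ otherwise. The probability of
myopic play is $q_s$, and the expected payment is $\Delta\cdot\bar h_s(q_s)$, so
Section~\ref{sec:lower} applies unchanged. For the upper bound,
Lemma~\ref{lem:multiplier} holds because $D$ is concave. The payment bound in the
proof of Theorem~\ref{thm:upper} remains valid because $h_s\ge\bar h_s$.
\end{proof}

\section{Conclusions}

The ratio $1-p^*\gamma$ comes from two separate facts. On the side of the bandit,
advancing the target arm only with probability $1-p$ retains a $1-p\gamma$
fraction of the optimum, by three applications of \eqref{eq:verify}. On the side
of the agents, $p^*$ is the least frequency of myopic play whose additional
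reward covers the weighted payments. The multiplier of this constraint is, up to
a factor $\gamma/(1-\gamma)$, the advantage of the safe arm in the hard instance.

Both facts use that each agent appears only once. We have not addressed the
question, raised in \cite{HKQ}, of agents who return and may act strategically.

\appendix

\section{The Policy with Delayed States}\label{app:delay}

Sample the trajectory of every arm in advance. Let $Z_t$ indicate that round $t$
takes the target branch of Definition~\ref{def:tes}; when $i=j$, a coin decides
the branch. Whatever the past and the trajectories, $Z_t=1$ has probability
$1-p$. So the $Z_t$ are i.i.d.\ and independent of the trajectories.

Let $n_{t,k}$ count the pulls of arm $k$ before round $t$, and let
$\hat n_{t,k}\le n_{t,k}$ count those made in the target branch. In the
\emph{delayed state} $\hat\St_t$, each arm $k$ is in the state it had after its
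first $\hat n_{t,k}$ pulls. The policy of \cite{HKQ} chooses a target $i_t$ that
is optimal for $\eta$ in state $\hat\St_t$. The myopic arm and the payment are
still determined by the true state $\St_t$.

By \eqref{eq:round}, this policy has
$R-\lambda C\ge\sum_t\gamma^t\,\E[m_{i_t}(\St_t)]$. The delayed state moves
according to $P_{i_t}$ with probability $1-p$, and otherwise stays put. Hence
\eqref{eq:drift} holds for it with $P_j$ replaced by the identity, and
telescoping gives
\[
\sum_t\gamma^t\,\E[m_{i_t}(\hat\St_t)]\;=\;U(\St_0)/a\;\ge\;a\cdot\opt_\gamma .
\]

It remains to show that $\E[m_{i_t}(\St_t)]=\E[m_{i_t}(\hat\St_t)]$. Fix an arm
$k$, and condition on all the $Z_u$ and on the trajectories of the other arms.
Then $\hat n_{t,k}\le n_{t,k}\le t$ are stopping times for the trajectory of arm
$k$, and the event $\{i_t=k\}$ is determined at time $\hat n_{t,k}$. Optional
stopping for the martingale $m_k$ gives
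$\E[\mathbf 1_{\{i_t=k\}}m_k(\St_t)]=\E[\mathbf 1_{\{i_t=k\}}m_k(\hat\St_t)]$.
Summing over $k$ shows that Lemma~\ref{lem:tes} holds for this policy as well.

\end{document}
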